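\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PKB}{\mathrm{PKB}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\GEM}{\mathrm{GEM}}
\newcommand{\eps}{\varepsilon}

\title{Stick-breaking with finite memory: characterizations of Poisson--Kingman and Pitman--Yor processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a species sampling model obtained by normalizing infinitely many abundances with finite total $A$. Let $T_k$ be the abundance still undiscovered once $k$ species have been found, and let $W_k=T_k/T_{k-1}$ be the size-biased stick-breaking variables. Perman, Pitman and Yor showed that $(T_k)$ is a Markov chain when the abundances are the jumps of a subordinator. We prove the converse. Suppose that, given $A$, the pair $(W_1,W_2)$ has a density and the largest abundance can be arbitrarily small. Then $(T_k)$ is Markov if and only if the abundances are the jumps of a subordinator bridge of random length. The chain is time-homogeneous if and only if the law is Poisson--Kingman. These laws satisfy both side conditions, so the result is an intrinsic characterization of them. We also prove that if $(W_k)$ is a Markov chain of any finite order $r$ and $(W_1,\ldots,W_{r+1})$ has a density, then $F$ is a Pitman--Yor process. Previously only the independent and first-order cases had been treated. No positivity or continuity of densities is assumed in either theorem. As a by-product, James's stick-breaking variables for a Pitman--Yor process given the species sampling size are not Markov of any finite order.
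\end{abstract}

\section{Introduction}

A species sampling model is a random distribution function $F(y)=\sum_{k\ge1}P_k\I_{\{U_k\le y\}}$, with iid uniform labels $(U_k)$ independent of the frequencies $(P_k)$. We take $P_k=A_k/A$, where $A_1\ge A_2\ge\cdots>0$ are the abundances of infinitely many species and the total abundance $A=\sum_kA_k$ is finite. Sampling from $F$ discovers the species in size-biased order. Write $J_1,J_2,\ldots$ for the abundances in this order, and put
\begin{equation}\label{eq:TW}
T_k=A-J_1-\cdots-J_k,\qquad W_k=\frac{T_k}{T_{k-1}},\qquad
\tilde P_k=\frac{J_k}{A}=(1-W_k)\prod_{i<k}W_i ,
\end{equation}
with $T_0=A$. The law of $(W_k)$ gives direct access to the partition generated by a sample and to sequential simulation of $F$.

The best known example has independent $W_k\sim\mathrm{Beta}(\theta+k\alpha,1-\alpha)$, with $0\le\alpha<1$ and $\theta>-\alpha$. Then $(\tilde P_k)\sim\GEM(\alpha,\theta)$, $(P_k)\sim\PD(\alpha,\theta)$, and $F$ is a Pitman--Yor process \cite{IJ,PPY}. Much work has gone into finding other priors whose size-biased order is tractable. Representations are known for the Brownian case given its local time \cite{AP}, for stable Poisson--Kingman laws \cite{FLNT}, and for normalized subordinators \cite{FLNNPT}. James \cite{James} obtained explicit ones, driven by a latent Markov chain, for a Pitman--Yor process given the number of individuals trapped up to a fixed time. They can all be derived from one theorem of Perman, Pitman and Yor \cite{PPY}: for the jumps of a subordinator, $(T_k)$ is a time-homogeneous Markov chain. The same is then true of the Poisson--Kingman laws $\PK(\rho,\gamma)$ of \cite{Kingman,Pit03}, in which the jumps for a L\'evy density $\rho$ are conditioned on their sum and the sum is given an arbitrary law $\gamma$.

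Results on the limits of such constructions have concerned the $W_k$. Pitman \cite[Theorem 2]{Pit96} proved that a strictly positive sequence in size-biased order with independent $W_k$ is $\GEM(\alpha,\theta)$. Gnedin, Haulk and Pitman \cite{GHP} showed that it suffices for $W_1$ to be independent of the rest. Recently Gil-Leyva, Lijoi, Mena and Pr\"unster \cite[Theorem 2.6]{GLMP} reached the same conclusion for a first-order Markov chain $(W_k)$. They assume that the law of $(W_1,W_2)$ is equivalent to Lebesgue measure, or alternatively one of two conditions on the support and on the continuity of a transition kernel. None of these results addresses the Markov property of $(T_k)$, which is what makes the larger Poisson--Kingman class tractable.

In this paper we determine which species sampling models can be generated in order of discovery with a finite memory of $(T_k)$ or of $(W_k)$. Theorem~\ref{thm:main} is a converse to the theorem of Perman, Pitman and Yor. Suppose that, given $A$, the pair $(J_1,J_2)$ has a density and $A_1$ can be arbitrarily small. Then \emph{$(T_k)$ is Markov if and only if the abundances are the jumps of a subordinator bridge of random length, and it is time-homogeneous if and only if their law is $\PK(\rho,\gamma)$.} No Poisson structure is assumed: the L\'evy density is produced by the Markov property. Theorem~\ref{thm:W} states that \emph{if $(W_k)$ is Markov of any finite order $r$ and $(W_1,\ldots,W_{r+1})$ has a density, then $(\tilde P_k)\sim\GEM(\alpha,\theta)$.} For $r=1$ this already weakens the density condition of \cite{GLMP}. It does not cover their other two conditions, which presuppose no density.

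Sections~\ref{sec:dens} and \ref{sec:V} treat the case $A=1$. Section~\ref{sec:main} passes to general $A$ and examines the side conditions and chains $(T_k)$ of higher order. Section~\ref{sec:W} treats $(W_k)$ and ends with the laws of \cite{James}. Models with finitely many species are not considered.

\begin{rem}
Gnedin and Pitman \cite{GP} classified the partitions of Gibbs type, for which a product form is assumed at the outset. Section~\ref{sec:V} is an analogue of their boundary theorem for an arbitrary L\'evy density. Its backward martingale argument adapts the classical one for mixed Poisson processes \cite{NZ} to a constraint on the total mass. Conforti, Kosenkova and Roelly \cite{CKR} characterize a finite Poisson process of prescribed intensity, conditioned on its sum, by a Mecke-type formula. Lemma~\ref{lem:FE} is an almost-everywhere relative of results on the cocycle equation and on branching measures of information \cite{JKT,Ng}. The idea of playing the symmetry of a conditional law against the Markov property of $(W_k)$, with which Section~\ref{sec:W} begins, is from \cite{GLMP}.
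\end{rem}

\subsection{Size-biased order and sums of small abundances}

For $x\in\mathbb R^k$ write $s_i=x_1+\cdots+x_i$, $s_0=0$ and $s(x)=s_k$. A collection of abundances is identified with a counting measure $\xi$ on $(0,\infty)$, and $|\xi|$ is the sum of its atoms. Let $\Xi_k$ be the collection left after deleting $J_1,\ldots,J_k$. When $A=1$, the definition of size-biased order gives
\begin{equation}\label{eq:sym}
\PP\big((J_1,\ldots,J_k)\in dx,\ \Xi_k\in d\xi\big)=\frac{C_k(dx,d\xi)}{\prod_{i=1}^k(1-s_{i-1})}.
\end{equation}
Here $C_k$ is the expected sum, over ordered $k$-tuples of distinct species, of the product of their abundances times the point mass at (those abundances, the remaining ones). Thus $C_k$ is finite and \emph{symmetric in $x$}. Conversely, a positive sequence with sum $1$ is in size-biased order if the $x$-marginals of the measures $C_k$ defined by \eqref{eq:sym} are symmetric \cite{Pit96}.

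Identities between densities hold almost everywhere. Each argument below uses countably many of them, evaluated at images of the running variables under surjective linear maps or, in Section~\ref{sec:W}, smooth maps of full rank. Such maps pull null sets back to null sets. We may therefore ignore exceptional sets, and freeze a variable at a \emph{typical} value by Fubini's theorem.

A Borel set $D\subset(0,1)$ \emph{accumulates at $0$} if $D\cap(0,\eps)$ has positive measure for every $\eps>0$. Put $O_j(D)=\{t:\I_D^{*j}(t)>0\}$.

\begin{lem}\label{lem:sum}
If $D$ accumulates at $0$, each compact subset of $(0,\infty)$ lies in $O_j(D)$ for all large $j$.
\end{lem}
\begin{proof}
For $j\ge2$ the convolution is continuous, so $O_j=O_j(D)$ is open. If $t\in O_j$, then $t-y\in O_j$ for all small $y$, whence $t\in O_{j+1}$. Also $O_j+O_l\subset O_{j+l}$. So $O=\bigcup_{j\ge2}O_j$ is an open additive semigroup with arbitrarily small elements. Given $t>0$, choose an interval $(a,a')\subset O$ with $a'<t$, and $d\in O$ with $d<a'-a$. Then $t-id\in(a,a')$ for some $i\ge1$, so $t\in O$. Compactness finishes the proof.
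\end{proof}

\subsection{Poisson--Kingman bridges}

Let $0<b\le\infty$. Call $\rho:(0,b)\to[0,\infty)$ \emph{admissible} if $\int_0^c\rho=\infty$ and $\int_0^c\mu<\infty$ for every $c\in(0,b)$, where $\mu(x)=x\rho(x)$. Every L\'evy density of a subordinator with infinitely many jumps is admissible. The only extra freedom is growth at $b$, which is harmless after conditioning on the sum.

Fix $c\in(0,b)$. For $c\le c'<b$, let $\sigma$ be the driftless subordinator with L\'evy density $\rho\I_{(0,c')}$. For $z>0$ the variable $\sigma(z)$ has a density \cite[Theorem 27.7]{Sato}. The product of this density with $\exp(z\int_c^{c'}\rho)$, restricted to $(0,c')$, is consistent as $c'$ varies, and defines a function $f_z$ on $(0,b)$. By the Mecke formula,
\begin{equation}\label{eq:fz}
yf_z(y)=z\int_0^y\mu(x)f_z(y-x)\,dx
\end{equation}
for almost every $y$. We use \eqref{eq:fz} to define $f_z(y)$ at every finite $y\in(0,b]$, allowing the value $\infty$. Iteration gives $y^jf_z(y)\ge z^j(\mu^{*j}*f_z)(y)$. Since $f_z$ has mass in every $(0,\eps)$, Lemma~\ref{lem:sum} shows that $f_z(y)>0$ for all such $y$.

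For a nonzero $\sigma$-finite measure $\nu$ on $(0,\infty)$ put
\begin{equation}\label{eq:V}
V_k(y)=\int z^kf_z(y)\,\nu(dz).
\end{equation}
If $t\le b$ and $V_0(t)<\infty$, let $\PKB(\rho,\nu|t)$ be the law under which, for each $k$, $(J_1,\ldots,J_k)$ has density
\begin{equation}\label{eq:PKB}
\frac{V_k(t-s_k)}{V_0(t)}\prod_{i=1}^k\frac{\mu(x_i)}{t-s_{i-1}},\qquad s_k<t .
\end{equation}
For $\nu=\delta_z$ this is the formula of \cite{PPY} for the size-biased jumps of $\sigma$ on $[0,z]$, given $\sigma(z)=t$. In general the length $z$ of the bridge is random. Changing $c$ multiplies $f_z$ by a function of $z$, which can be absorbed in $\nu$. The law $\PK(\rho,\gamma)$ arises by taking $\nu=\delta_1$, giving $t$ the law $\gamma$, and ranking and normalizing. We use the same name for the unnormalized law.

\begin{prop}\label{prop:easy}
Formula \eqref{eq:PKB} defines the law of a sequence in size-biased order with sum $t$, and under this law the following hold.
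\begin{enumerate}
\item[(i)] $(T_k)$ is Markov. Given $T_k=y$, the remaining sequence has law $\PKB(\rho,z^k\nu(dz)|y)$.
\item[(ii)] $\PP(A_1<\eps)>0$ for every $\eps>0$.
\item[(iii)] Let $M_\eps$ be the number of abundances above $\eps$, and $\Lambda_\eps=\int_\eps^c\rho$. As $\eps\downarrow0$, $M_\eps/\Lambda_\eps$ converges almost surely to a variable $Z$ with law $f_z(t)\nu(dz)/V_0(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Consistency and (i) follow from \eqref{eq:fz}. The law is a mixture of the laws $\PKB(\rho,\delta_z|t)$, with the weights in (iii). For $\nu=\delta_z$ and almost every $t$, the description by $\sigma$ gives $T_k\to0$, and the strong law gives $M_\eps/\Lambda_\eps\to z$. Both extend to every $t$ with $f_z(t)<\infty$, because $T_1$ has a density. The symmetry criterion now shows that the order is size-biased. For (ii), apply Lemma~\ref{lem:sum} to $\{\rho>0\}\cap(0,\eps)$: for large $k$, there is positive probability that $J_1,\ldots,J_k$ and $T_k$ are all below $\eps$.
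\end{proof}

\begin{rem}
For $\rho(x)=x^{-1-\alpha}$, the laws $\PKB(\rho,\nu|1)$ are the stable Poisson--Kingman laws if $0<\alpha<1$, and the mixtures of $\PD(0,\theta)$ if $\alpha=0$. By \cite{GP} these are the discrete Gibbs-type priors with infinitely many species.
\end{rem}

\section{Joint densities in the case $A=1$}\label{sec:dens}

In this section and the next, $A=1$, $(T_k)$ is a Markov chain whose transitions may depend on $k$, and $(J_1,J_2)$ has a density. We shall also need the condition
\begin{equation}\tag{S}\label{S}
\PP(A_1<\eps)>0\quad\text{for every }\eps>0 .
\end{equation}

\subsection{Exchanging groups of species}

\begin{lem}\label{lem:dens}
For every $k$, $(J_1,\ldots,J_k)$ has a density.
\end{lem}
\begin{proof}
By the Markov property at time $2$, $J_1$ has a conditional density given $(J_1+J_2,J_3,\ldots,J_{k+1})$. This property survives an equivalent change of measure, so by \eqref{eq:sym} it holds after any permutation of the coordinates. Pairing $J_i$ with $J_{k+1}$, we see that each $J_i$, $i\le k$, has a conditional density given $(J_1,\ldots,J_{i-1})$.
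\end{proof}

Let $m_k$ be the density of the $x$-marginal of $C_k$. It is symmetric and, with $m_0=1$,
\begin{equation}\label{eq:cons}
(1-s(x))\,m_k(x)=\int m_{k+1}(x,y)\,dy .
\end{equation}
The Markov property says that
\begin{equation}\label{eq:markov}
m_{k+l}(x,w)=m_k(x)\,\kappa_{k,l}(s(x),w)
\end{equation}
for some functions $\kappa_{k,l}$.

Split the $k$ coordinates into blocks of sizes $\mathbf k=(k_1,\ldots,k_j)$. Let $n_{\mathbf k}$ be the density of the vector of block sums under $m_k(x)\,dx$, so that $n_{1,\ldots,1}=m_k$. Integrating \eqref{eq:markov} gives
\begin{equation}\label{eq:exch}
n_{\mathbf k,\mathbf l}(\mathbf s,\mathbf u)=q_{\mathbf k}(\mathbf s)\,n_{k,\mathbf l}(s(\mathbf s),\mathbf u),
\qquad q_{\mathbf k}(\mathbf s)=\frac{n_{\mathbf k}(\mathbf s)}{n_k(s(\mathbf s))},
\end{equation}
with $0/0=0$. By symmetry this applies to any group of blocks. Call a vector of block sums \emph{feasible} if its density is positive. Three rules hold almost everywhere.
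\begin{enumerate}
\item[(a)] Deleting or merging blocks preserves feasibility.
\item[(b)] A feasible vector can be \emph{padded} with any given number of abundances of arbitrarily small sum. The paddings that keep it feasible have positive measure.
\item[(c)] In a feasible vector, a group of blocks can be replaced by any feasible group with the same number of species and the same sum.
\end{enumerate}
Rule (a) follows from \eqref{eq:cons} and the definition of $n_{\mathbf k}$. Rule (b) holds because there are infinitely many species, and (c) follows from \eqref{eq:exch}.

\subsection{The support of $(J_1,\ldots,J_k)$}

The set where $m_k>0$ could in principle be very irregular. The next result shows that the Markov property forces it to be a product set, apart from the constraint on the sum.

\begin{prop}\label{prop:supp}
\begin{enumerate}
\item[(i)] There are $\delta>0$ and a set $D_0$ accumulating at $0$ such that, for every $j$, almost every $y\in D_0^j$ with $s(y)<\delta$ is feasible.
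\item[(ii)] Assume \eqref{S} and let $D=\{m_1>0\}$. For every $k$, the sets $\{m_k>0\}$ and $\{x\in D^k:s(x)<1\}$ agree up to a null set.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Two applications of \eqref{eq:exch} give, with $q=q_{1,1}$,
\[
m_5(x,t_1-x,x',t_2-x',y)=q(x,t_1-x)\,q(x',t_2-x')\,n_{2,2,1}(t_1,t_2,y).
\]
Freeze a typical $(t_1,t_2)$ with $n_{2,2}(t_1,t_2)>0$. The sets $B_i=\{x:q(x,t_i-x)>0\}$ have positive measure. By (b), $D_0=\{y:n_{2,2,1}(t_1,t_2,y)>0\}$ accumulates at $0$. By (a), $n_{2,1}(x+x',y)>0$ for almost every $(x,x',y)\in B_1\times B_2\times D_0$. Since $\I_{B_1}*\I_{B_2}$ is continuous and not identically zero, there is an interval $U=(t_0-2\delta,t_0+2\delta)$ such that $n_{2,1}>0$ almost everywhere on $U\times D_0$.

Fix $j$. By (a) and (b), the feasible vectors $(t,u_1,\ldots,u_j)$ of sizes $(2,1,\ldots,1)$ with $|t-t_0|<\delta$ and $s(u)<\delta$ have positive measure. Let $y\in D_0^j$ with $s(y)<\delta$. Replace $(t,u_1)$ by $(t+u_1-y_1,y_1)$. Then exchange $u_2$ for $y_2$ in the same way, and so on. The first coordinate stays in $U$, so each step is allowed by (c). At the end $(t+s(u)-s(y),y)$ is feasible, and hence so is $y$.

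(ii) Fix $\eta\in(0,1/4)$ and an integer $N>4/\delta$. We first show that, for all large $j$,
\begin{equation}\label{eq:R}
n_{Nj,Nj}(s,t)>0\quad\text{for almost all $s,t>\eta$ with $s+t<1-2\eta$.}
\end{equation}
On the event $\{A_1<\delta/4\}$, greedy filling produces $3N$ disjoint nonempty finite sets of species, each with sum below $\delta/2$, whose combined sum exceeds $1-\eta$. There are $\eta'\in(0,\eta/N)$ and $j_0$ such that, with positive probability, all these sums exceed $\eta'$ and all the sets have at most $j_0$ members. Take $j\ge j_0$ with $[\eta',1]\subset O_j(D_0)$, and pad each set to size $j$. Then, for $3N$ blocks of size $j$, the feasible vectors in the cube $\mathcal C=(\eta',\delta/2)^{3N}$ with total above $1-\eta$ have positive measure.

By (i), $n_{j,j}>0$ almost everywhere on $(\eta',\delta/2)^2$. By (c), the indicator of feasibility on $\mathcal C$ is therefore invariant under transfers between any two coordinates. Since $\mathcal C$ is convex, this indicator is almost everywhere a function of the total. It equals $1$ for a set of totals in $(1-\eta,1)$ of positive measure. Now merge the first $N$ blocks, merge the next $N$, and delete the last $N$. Each of the three sums ranges over an interval containing $[\eta,1]$, and \eqref{eq:R} follows.

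Let $x\in\mathbb R^k$ and $w\in\mathbb R^l$ be feasible, with $s(x)+s(w)<1$. Choose a rational $\eta<\min(s(x),s(w))$ with $s(x)+s(w)<1-3\eta$. Pad $x$ and $w$ separately to length $Nj$, adding less than $\eta/2$ to each sum. By \eqref{eq:R} and two uses of (c), the concatenation of the padded vectors is feasible. By (a), so is $(x,w)$. Induction gives one inclusion in (ii), and (a) gives the other.
\end{proof}

In particular, under \eqref{S}, $n_{\mathbf k}(\mathbf s)>0$ almost everywhere on the set where $s(\mathbf s)<1$ and the $i$th coordinate lies in $O_{k_i}(D)$ for each $i$.

\subsection{A functional equation}

The logarithms of our densities need not be locally integrable, so the next lemma is proved without differentiating them.

\begin{lem}\label{lem:FE}
Let $L_1,L_2$ be real measurable functions such that $L(x,y,w)=L_1(x,y)+L_2(x+y,w)$ is almost everywhere symmetric on $\{x,y,w>0,\ x+y+w<c\}$. For each $\eps>0$ there is a measurable $f$ such that $L_1(x,y)-f(x)-f(y)$ is almost everywhere a function of $x+y$ on $\{x,y>\eps,\ x+y<c-2\eps\}$.
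\end{lem}
\begin{proof}
For $a\ge0$ let $\Phi_a(y,x)=L_1(y+a,x)-L_1(y,x+a)$. Comparing $L$ at the three points obtained by adding $a$ to one coordinate of $(y,x,w)$ gives
\[
\Phi_a(y,x)=\Phi_a(y,w)-\Phi_a(x,w)\qquad(x+y+w+a<c).
\]
For $y+a<c-\eps$, let $g_a(y)$ be the unique root $g$ of $\int_0^\eps\arctan(\Phi_a(y,w)-g)\,dw=0$. Then $g_0=0$, $g$ is jointly measurable, and
\begin{equation}\label{eq:Phi}
\Phi_a(y,x)=g_a(y)-g_a(x)\qquad(x+y+a<c-\eps).
\end{equation}
Translation is continuous in measure, so $a\mapsto\Phi_a$ is continuous in measure. Passing to almost everywhere convergent subsequences shows that $a\mapsto g_a$ is too.

Insert \eqref{eq:Phi} in the identity $\Phi_{a+b}(y,x)=\Phi_b(y+a,x)+\Phi_a(y,x+b)$. The variables $x$ and $y$ separate, so
\[
h(a,b)=g_{a+b}(y)-g_a(y)-g_b(y+a)
\]
is almost everywhere constant in $y\in(0,c-\eps-a-b)$. The function $h$ is continuous, and by its definition
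\[
h(a,b)+h(a+b,d)=h(b,d)+h(a,b+d).
\]
Put $\Psi(a)=\int_0^\eps h(a,d)\,\mathrm dd$ and $X(a)=\int_0^ah(d,\eps)\,\mathrm dd$. For $a+b<c-2\eps$, integration over $d\in(0,\eps)$ gives
\[
\eps h(a,b)=\Psi(a)+\Psi(b)-\Psi(a+b)+\int_0^b[h(a,d+\eps)-h(a,d)]\,\mathrm dd .
\]
The last integrand equals $h(a+d,\eps)-h(d,\eps)$. Hence $h(a,b)=\phi(a+b)-\phi(a)-\phi(b)$, with $\phi=(X-\Psi)/\eps$.

The functions $\tilde g_a=g_a-\phi(a)$ thus satisfy $\tilde g_{a+b}(y)=\tilde g_a(y)+\tilde g_b(y+a)$. Freeze a typical $y_0\in(0,\eps)$ and put $f(y)=\tilde g_{y-y_0}(y_0)$. Then $f(y+a)-f(y)=\tilde g_a(y)$ for almost every $(y,a)$ with $y>\eps$ and $y+a<c-2\eps$. By \eqref{eq:Phi}, $L_1(x,y)-f(x)-f(y)$ takes the same value at almost every two points of the stated region with equal sums.
\end{proof}

\begin{lem}\label{lem:uniq}
Let $D\subset(0,c)$, $c\le1$, accumulate at $0$, and let $g$ be real and measurable on $D$. Suppose that, for every $l$, $\sum_{i\le l}g(x_i)$ is almost everywhere a function $G_l(s(x))$ on $\{x\in D^l:s(x)<c\}$. Then $g$ is almost everywhere affine on $D$.
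\end{lem}
\begin{proof}
For small $\eta$, choose $k$ with $[\eta,c]\subset O_k(D)$. Then $G_{2k}(s+t)=G_k(s)+G_k(t)$ for almost all $s,t>\eta$ with $s+t<c$. So $G_k(s+a)-G_k(s)$ does not depend on $s$, and is a measurable additive function of $a$. Hence $G_k$ is affine on $(\eta,c-\eta)$, with slope $\lambda$ say. The identity $G_{k+1}(x+s)=g(x)+G_k(s)$ then gives $g(x)-g(x')=\lambda(x-x')$ for almost all $x,x'\in D\cap(0,c-2\eta)$. Let $\eta\downarrow0$.
\end{proof}

\subsection{An expression for the density of $(J_1,\ldots,J_k)$}

\begin{prop}\label{prop:prod}
Assume \eqref{S}. There are measurable functions $\mu$ and $V_l$, $l\ge1$, such that
\begin{equation}\label{eq:prod}
m_l(x)=V_l(1-s(x))\prod_{i=1}^l\mu(x_i)\qquad(s(x)<1).
\end{equation}
The function $\mu$ is positive and finite on $D$, and zero elsewhere. For almost every $y\in(0,1)$ with $1-y\in O_l(D)$, $V_l(y)$ is positive and finite.
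\end{prop}
\begin{proof}
Fix a small $\eta>0$. Choose $k$ with $[\eta,1]\subset O_k(D)$, and put $K=k+1$. By Proposition~\ref{prop:supp}, all densities appearing below are positive almost everywhere on the regions considered. By \eqref{eq:exch}, Lemma~\ref{lem:FE} applies to $L(x,y,w)=\log n_{K,K,K}(\eta+x,\eta+y,\eta+w)$, with $c=1-3\eta$ and $\eps=\eta$. It gives positive functions $\varphi,H$ with
\[
n_{K,K}(s,t)=\varphi(s)\varphi(t)H(s+t)\qquad(s,t>2\eta,\ s+t<1-3\eta).
\]
Split each block into one species and a block of size $k$, and set $G(x,s)=q_{1,k}(x,s)\varphi(x+s)$. For $x,x'\in D$ and $s,s'>2\eta$, with total below $1-3\eta$,
\[
n_{1,k,1,k}(x,s,x',s')=G(x,s)\,G(x',s')\,H(x+s+x'+s').
\]
The left side is unchanged when $x$ and $x'$ are interchanged, so $G(x,s)G(x',s')=G(x,s')G(x',s)$. Freezing typical $x'\in D\cap(0,\eta)$ and $s'\in(2\eta,3\eta)$, we obtain positive functions $\mu_\eta,\chi$ with
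\begin{equation}\label{eq:q1k}
q_{1,k}(x,s)=\frac{\mu_\eta(x)\chi(s)}{\varphi(x+s)}\qquad(x\in D,\ s>2\eta,\ x+s<1-7\eta).
\end{equation}

Now consider $l$ single species and one block of size $k$. On $\{x\in D^l,\ s>2\eta,\ s(x)+s<1-7\eta\}$ put
\[
R(x,s)=\frac{n_{1,\ldots,1,k}(x,s)}{\chi(s)\prod_i\mu_\eta(x_i)} .
\]
By \eqref{eq:exch} and \eqref{eq:q1k}, $R$ depends on each pair $(x_i,s)$ only through $x_i+s$. Two points with the same total can be joined by such transfers: lower their single abundances one at a time to common smaller values in $D$, which only increases $s$. So $R$ is a function of the total. By \eqref{eq:markov}, $n_{1,\ldots,1,k}(x,s)/m_l(x)$ is a function of $(s(x),s)$. Freezing $s\in(2\eta,3\eta)$, we conclude that, for every $l$, $m_l(x)/\prod_i\mu_\eta(x_i)$ is a function of $s(x)$ on $\{x\in D^l:s(x)<1-10\eta\}$.

By Lemma~\ref{lem:uniq}, the functions $\mu_\eta$ for two values of $\eta$ differ by a factor $Ce^{\lambda x}$ on the smaller of the two ranges. Such a factor does not affect the last conclusion. We can thus make them consistent along a sequence $\eta\downarrow0$, which defines $\mu$.
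\end{proof}

\section{Description of the functions $V_k$}\label{sec:V}

We keep the assumptions of Proposition~\ref{prop:prod}, put $\rho(x)=\mu(x)/x$, and show that the $V_l$ have the form \eqref{eq:V}. Let $c<1$. For large $l$, Lemma~\ref{lem:sum} shows that $T_l$ has an almost everywhere positive density on $(0,c)$. Then \eqref{eq:cons} reads
\begin{equation}\label{eq:rec}
yV_l(y)=\int_0^y\mu(x)V_{l+1}(y-x)\,dx\qquad(0<y<c).
\end{equation}

\subsection{The law of the undiscovered species}

\begin{lem}\label{lem:int}
For every $c'<1$, $\mu$ is integrable on $(0,c')$, and so is $V_l$ for all large $l$.
\end{lem}
\begin{proof}
Take $c\in(c',1)$, and let $(u,v)$ be $(\mu,V_{l+1})$ or $(V_{l+1},\mu)$. By \eqref{eq:rec}, $u*v<\infty$ almost everywhere on $(0,c)$. Fix $x_0\in[0,c)$. Let $w_n(x)$ be the measure of the set of $a\in(0,c-x_0)$ such that $v(a)>1/n$, $x+a\in(0,c)$ and $u*v(x+a)\le n$. This is a convolution of indicators, so it is continuous. It is positive at $x_0$ for large $n$, and $\int uw_n\le n^2c$. Hence $u$ is integrable near $x_0$.
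\end{proof}

For all large $l$ we can therefore define a finite measure on $\{|\xi|<1/2\}$ by
\[
Q_l(d\xi)=\int_0^{1/2}V_l(y)\,\PP(\Xi_l\in d\xi\,|\,T_l=y)\,dy .
\]
Given $T_l=y$, the variable $J_{l+1}$ has density $\mu(x)V_{l+1}(y-x)/(yV_l(y))$. It is also a size-biased pick from $\Xi_l$. The Markov property then gives, for measurable $H\ge0$,
\begin{equation}\label{eq:mecke}
\int Q_l(d\xi)\sum_{x\in\xi}H(x,\xi-\delta_x)=\iint H(x,\xi)\,\I_{\{x+|\xi|<1/2\}}\,\rho(x)\,dx\,Q_{l+1}(d\xi).
\end{equation}
Let $\Pi_z$ be the law of the Poisson process with intensity $z\rho$ on $(0,1/2)$.

\begin{lem}\label{lem:mixed}
The function $\rho$ is admissible on $(0,1)$. There is a measure $\nu$ on $(0,\infty)$ such that, for all large $l$, $Q_l=\int z^l\,\Pi_z\,\nu(dz)$ on $\{|\xi|<1/2\}$.
\end{lem}
\begin{proof}
Fix a large $k$, and let $Q$ be $Q_k$ normalized to a probability. For $\eps=1/n$, let $M_\eps$ count the atoms of $\xi$ above $\eps$, let $\xi^\eps$ consist of the other atoms, and put $\Lambda_\eps=\int_\eps^{1/2}\rho$. The $\sigma$-fields $\mathcal G_\eps=\sigma(M_\eps,\xi^\eps)$ decrease, as $\eps\downarrow0$, to a $\sigma$-field $\mathcal G_0$.

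Iterate \eqref{eq:mecke} $M$ times, with a test function requiring that the deleted atoms be exactly those above $\eps$. This shows that, given $\mathcal G_\eps$, those atoms are distributed as $M=M_\eps$ iid variables $X_i$ with density $\rho/\Lambda_\eps$ on $(\eps,1/2)$, conditioned on
\[
S:=X_1+\cdots+X_M<a,\qquad a=1/2-|\xi^\eps| .
\]
For $\eps<\delta<1/2$, the independence of $X_1$ and $S-X_1$ yields
\[
\frac12\ \ge\ \frac{M\,\EE[X_1;\,X_1\le\delta,\ S-X_1<a-\delta]}{\PP(S<a)}
\ \ge\ \frac{M_\eps}{\Lambda_\eps}\Big(\int_\eps^\delta\mu\Big)\,Q\big(|\xi|<\tfrac12-\delta\,\big|\,\mathcal G_\eps\big).
\]
By backward martingale convergence the last factor tends to $Q(|\xi|<\frac12-\delta\,|\,\mathcal G_0)$. Almost surely this is positive for some rational $\delta$. Therefore $Z=\limsup M_\eps/\Lambda_\eps$ is finite almost surely. Since $M_\eps\to\infty$, also $\Lambda_\eps\to\infty$. With Lemma~\ref{lem:int}, this shows that $\rho$ is admissible.

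Let $h$ be continuous with $0\le h(x)\le Cx$. Along a subsequence, depending on $\xi$, on which $M_\eps/\Lambda_\eps\to Z$, we have
\[
\Big(1-\frac1{\Lambda_\eps}\int_\eps^{1/2}(1-e^{-h})\rho\Big)^{M_\eps}\longrightarrow
\exp\Big(-Z\int_0^{1/2}(1-e^{-h})\rho\Big).
\]
Apply this to all nonnegative combinations of $h(x)$ and $x$. It follows that the unconditioned pair $(\sum_ih(X_i),S)$ converges in law to its analogue under $\Pi_Z$. Under $\Pi_Z$ the sum has no atom at $1/2$ and is below $1/2$ with positive probability. Moreover $|\xi^\eps|\to0$. A second use of backward martingale convergence gives
\[
Q\big[e^{-\int h\,d\xi}\,\big|\,\mathcal G_0\big]=\Pi_Z\big[e^{-\int h\,d\xi}\,\big|\,|\xi|<1/2\big].
\]
Taking expectations identifies $Q$ as the mixture over $Z$ of the laws $\Pi_Z(\,\cdot\mid|\xi|<1/2)$. Since $\xi$ is never empty, $Z>0$ almost surely.

Define $\nu$ by $z^k\,\Pi_z(|\xi|<1/2)\,\nu(dz)=Q_k(Z\in dz)$. This proves the claim for $l=k$. By the Mecke formula, the measures $\int z^l\Pi_z\,\nu(dz)$, restricted to $\{|\xi|<1/2\}$, also satisfy \eqref{eq:mecke}. That relation determines $Q_{l+1}$ from $Q_l$: take $H(x,\xi)=xH_1(\xi)$, and note that $\int_0^{1/2-|\xi|}\mu$ is positive and finite. The claim follows for all $l\ge k$.
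\end{proof}

\subsection{Recovering $\PKB(\rho,\nu|1)$}

\begin{thm}\label{thm:one}
Let $A=1$. Suppose that $(T_k)$ is a Markov chain, that $(J_1,J_2)$ has a density, and that \eqref{S} holds. Then $(J_k)\sim\PKB(\rho,\nu|1)$ for some admissible $\rho$ on $(0,1)$ and some $\nu$. The function $\rho$ is determined exactly up to a factor $Ce^{\lambda x}$. Given $\rho$, the measure $\nu$ is unique up to a constant.
\end{thm}
\begin{proof}
Let $V_l^*$ be given by \eqref{eq:V}, with $c=1/2$ and with $\nu$ from Lemma~\ref{lem:mixed}. That lemma gives $V_l=V_l^*$ almost everywhere on $(0,1/2)$ for large $l$. Fix $j\ge1$. Since $T_l\downarrow0$, the density of $(J_1,\ldots,J_j)$ is the increasing limit, as $l\to\infty$, of
\[
\int V_l(1-s_l)\,\I_{\{0<1-s_l<1/2\}}\prod_{i=1}^l\frac{\mu(x_i)}{1-s_{i-1}}\;dx_{j+1}\cdots dx_l .
\]
Replace $V_l$ here by $V_l^*$. Under each $\PKB(\rho,\delta_z|y)$ we also have $T_l\downarrow0$. By monotone convergence, the limit is therefore $V_j^*(1-s_j)\prod_{i\le j}\mu(x_i)/(1-s_{i-1})$. The case $j=1$ and \eqref{eq:fz} give $V_0^*(1)=1$. This proves \eqref{eq:PKB}.

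If $\rho$ and $\rho'$ give the same law, they vanish on the same set, and Lemma~\ref{lem:uniq} applies to $\log(\rho/\rho')$. Conversely, multiplying $\mu$ by $Ce^{\lambda x}$ preserves the form \eqref{eq:prod}, so the proof applies to the new function. Uniqueness of $\nu$ follows from Proposition~\ref{prop:easy}(iii).
\end{proof}

\section{Species sampling models for which $(T_k)$ is Markov}\label{sec:main}

\subsection{Recovering $\PK(\rho,\gamma)$}

We now let the total abundance $A$ have an arbitrary law $\gamma$ on $(0,\infty)$.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $(T_k,k\ge0)$ is a Markov chain and, for $\gamma$-almost every $t$, conditionally on $A=t$ the pair $(J_1,J_2)$ has a density and \eqref{S} holds.
\item[(ii)] There are an admissible $\rho$ on some interval $(0,b)$ and a measure $\nu$ such that, for $\gamma$-almost every $t$, the law of $(J_k)$ given $A=t$ is $\PKB(\rho,\nu|t)$.
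\end{enumerate}
In this case the chain is time-homogeneous if and only if $\nu$ is a point mass, that is, if and only if the abundances have law $\PK(\rho,\gamma)$ after $\rho$ is multiplied by a constant.
\end{thm}
\begin{proof}
Proposition~\ref{prop:easy} shows that (ii) implies (i), with transitions that do not depend on $k$ when $\nu$ is a point mass.

Assume (i). For $t$ in a set $\Gamma$ of full $\gamma$-measure, the chain started from $t$ has the common transition kernels. By Theorem~\ref{thm:one} and scaling, its law is $\PKB(\rho_t,\nu_t|t)$ for some $\rho_t,\nu_t$. Let $t\le t'$ belong to $\Gamma$, and let $c<t$. For large $k$, Lemma~\ref{lem:sum} shows that $T_k$ has an almost everywhere positive density on $(0,c)$ from both starting points. Hence
\begin{equation}\label{eq:glue}
\PKB(\rho_t,z^k\nu_t|y)=\PKB(\rho_{t'},z^k\nu_{t'}|y)\quad\text{for almost every }y<c .
\end{equation}
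By the uniqueness in Theorem~\ref{thm:one}, $\rho_{t'}/\rho_t$ has the form $Ce^{\lambda x}$ on $(0,y)$. Letting $y\uparrow t$, it has this form on $(0,t)$. We may thus normalize all the $\rho_t$ to agree near $0$ with a fixed one of them. They are then restrictions of a single admissible $\rho$ on $(0,b)$, where $b=\sup\Gamma$. With the functions $f_z$ of this $\rho$, comparing the laws of $Z$ in \eqref{eq:glue} shows that $\nu_t$ and $\nu_{t'}$ are proportional. This proves (ii).

Finally suppose the chain is time-homogeneous, and fix a typical $t$. For large $k$, both $T_k$ and $T_{k+1}$ have positive densities on $(0,t/2)$. So $\PKB(\rho,z^k\nu|y)=\PKB(\rho,z^{k+1}\nu|y)$ for almost every $y<t/2$. By Proposition~\ref{prop:easy}(iii), $z\nu(dz)$ is proportional to $\nu(dz)$, and $\nu$ is a point mass.
\end{proof}

\subsection{The two side conditions}

Neither side condition in Theorem~\ref{thm:main}(i) follows from the remaining assumptions.

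\begin{rem}
Without a density, the Markov property can hold for arithmetic reasons. Let $A_i=(1-q)q^{i-1}$, where $q$ is a random variable whose values form a countable, algebraically independent subset of $(0,1)$ with supremum $1$. Then \eqref{S} holds. For $k\ge1$, $T_k$ determines $q$ and the set of species found, so $(T_k)$ is Markov.
\end{rem}

\begin{rem}
Let $Y$ be uniform on $(0,1/3)$. Take one abundance equal to $1-Y$, and let the others be $Y$ times an independent $\PD(0,1)$ sequence. Then $m_k(x)=1-3s(x)$ if $s(x)<1/3$, $m_k(x)=3x_i$ if $x_i>2/3$ for some $i$ and $s(x)<1$, and $m_k=0$ otherwise. So \eqref{eq:markov} holds and \eqref{S} fails.
\end{rem}

Failure of \eqref{S} can only affect finitely many large species.

\begin{cor}
Let $A=1$. Suppose that $(T_k)$ is Markov and $(J_1,J_2)$ has a density. There is a constant $\delta'>0$ such that, given the abundances of size at least $\delta'$, the others have a law $\PKB(\rho,\nu|y)$. Here $y$ is their sum, and $\rho,\nu$ may depend on the large abundances.
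\end{cor}
\begin{proof}
Take $\delta'=\delta/2$, with $\delta$ and $D_0$ from Proposition~\ref{prop:supp}(i). Suppose the large abundances are $x=(x_1,\ldots,x_k)$. By \eqref{eq:sym}, the others are distributed as $\Xi_k$ given $T_k=1-s(x)$, conditioned to have no atom of size at least $\delta'$. A Markov chain conditioned to make no such jump is Markov, and it still has densities. By Theorem~\ref{thm:one} it remains to check \eqref{S}.

Let $\eps<\delta'$. For almost every $x$ there is a set of positive measure of vectors $w$, with entries below $\delta'$, such that $(x,w)$ is feasible and $1-s(x)-s(w)<\eps$. Choose $j$ so that $O_j(D_0\cap(0,\eps))$ contains $[\min_iw_i,1]$. Pad each $w_i$ to a block of size $j$ with sum below $\delta$. By Proposition~\ref{prop:supp}(i) and rule (c), each block can be replaced by $j$ abundances in $D_0\cap(0,\eps)$. So, with positive probability, all abundances other than $x$ are below $\eps$.
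\end{proof}

\subsection{Chains $(T_k)$ of higher order}

When the densities are positive, a longer memory gives no new laws. In fact a single conditional independence suffices.

\begin{prop}
Let $A=1$, and suppose that each $(W_1,\ldots,W_k)$ has an almost everywhere positive density on $(0,1)^k$. Suppose that, for some $r\ge2$, $T_1$ is conditionally independent of $(T_k,k>r)$ given $(T_2,\ldots,T_r)$. This holds in particular if $(T_k)$ is Markov of some finite order. Then $(J_k)\sim\PKB(\rho,\nu|1)$ for some $\rho,\nu$.
\end{prop}
\begin{proof}
For $n\ge r$, the ratio $m_n(x)/m_r(x_1,\ldots,x_r)$ depends on $(x_1,x_2)$ only through $x_1+x_2$. Hence
\[
m_n(x_1+a,x_2-a,x_3,\ldots,x_n)=R(a,x_1,\ldots,x_r)\,m_n(x),
\]
where $R$ does not depend on $n$. Take $n=2r-2$. By symmetry, $R$ is unchanged when $(x_3,\ldots,x_r)$ is replaced by $(x_{r+1},\ldots,x_{2r-2})$. The latter can be taken arbitrarily small, so $R$ depends only on $(a,x_1,x_2)$. By \eqref{eq:cons} the display then holds for every $n\ge2$. Thus $m_{k+l}(x,w)/m_k(x)$ is invariant under transfers between any two coordinates of $x$, which gives \eqref{eq:markov}. Positivity gives \eqref{S}, and Theorem~\ref{thm:one} applies.
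\end{proof}

\section{Stick-breaking variables $(W_k)$ with finite memory}\label{sec:W}

The $W_k$ do not depend on the scale, so we take $A=1$. Until the end of Section~\ref{sec:GEM} we assume that $(W_k)$ is a Markov chain of order $r\ge1$, not necessarily homogeneous, and that $(W_1,\ldots,W_{r+1})$ has a density.

Call $u=(J_1,\ldots,J_k)/T_k$ the \emph{ratio vector} of the first $k$ picks, and $\zeta_k=\Xi_k/T_k$ the \emph{normalized remainder}. Since $1/(W_i\cdots W_k)=1+u_i+\cdots+u_k$, the vectors $(W_i,\ldots,W_k)$ and $(u_i,\ldots,u_k)$ determine each other. The remainder $\zeta_k$ is a function of $(W_j,j>k)$. If the first $l$ picks from $\zeta_k$ have ratio vector $v$, then the first $k+l$ picks overall have ratio vector
\begin{equation}\label{eq:ratio}
\big((1+s(v))\,u,\ v\big).
\end{equation}

\subsection{The conditional laws of the remainder}

\begin{lem}\label{lem:states}
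For every $k$ the ratio vector $u$ has a density. For $k\ge2r$, there is a function $g_k$ such that the conditional law of $\zeta_k$ given $u$ equals $g_k$ evaluated at any $r$ distinct coordinates of $u$. This conditional law takes only countably many values.
\end{lem}
\begin{proof}
The law of $W_1$ given all later $W_j$ is its law given $(W_2,\ldots,W_{r+1})$, so it has a density. Hence $u_1$ has a conditional density given $(u_2,\ldots,u_k)$. By \eqref{eq:sym} the same holds for every coordinate, so $u$ has a density.

By the Markov property, the law of $\zeta_k$ given $u$ is a function $g_k$ of the last $r$ coordinates. By \eqref{eq:sym} it is also symmetric in $u$. In particular $g_k(u_1,\ldots,u_r)=g_k(u_{r+1},\ldots,u_{2r})$ almost surely. The second group has a conditional density given the first, so the level set of $g_k$ containing it has positive Lebesgue measure. There are only countably many such level sets.
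\end{proof}

Call the values taken with positive probability the \emph{states} at level $k$. Each state $Q$ is the law of a collection of abundances with sum $1$. Given the state $Q$, the remainder $\zeta_k$ has law $Q$ and is independent of $u$.

\begin{lem}\label{lem:small}
Let $Q$ be a state at level $k\ge2r$, and let $l\ge1$. There are $\delta>0$ and a state $Q^{(l)}$ at level $k+l$ such that, under $Q$, the following hold for the ratio vector $v$ of the first $l$ picks.
\begin{enumerate}
\item[(i)] For almost every possible value $v\in(0,\delta)^l$, the normalized remainder has conditional law $Q^{(l)}$.
\item[(ii)] The density of $v$ is positive almost everywhere on $(0,\delta)^l$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U\subset\mathbb R^r$ be the set on which $(u_1,\ldots,u_r)$ has positive density given the state $Q$. Let $Q^v$ be the law, under $Q$, of the normalized remainder given $v$. By \eqref{eq:ratio} and Lemma~\ref{lem:states}, for almost every possible $v$, $g_{k+l}=Q^v$ almost everywhere on $(1+s(v))U$. Dilation is continuous in measure, so any two of these sets overlap in positive measure when both vectors $v$ are small. Thus $Q^v$ is constant for small $v$. Small values of $v$ have positive probability, so this constant is a state.

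(ii) First let $l=1$, and assume $\delta\le1$ is as in (i). Let $D_0$ and $D_1$ be the sets where the ratio of the first pick has positive density under $Q$ and $Q^{(1)}$ respectively. Both accumulate at $0$. By (i) and \eqref{eq:ratio}, the ratio vector of two picks has positive density at $(y,y')\in(0,\delta)^2$ exactly when $y/(1+y')\in D_0$ and $y'\in D_1$. By \eqref{eq:sym} this set is symmetric. So, almost everywhere on $(0,\delta)^2$,
\begin{equation}\label{eq:star}
\frac{y}{1+y'}\in D_0,\ y'\in D_1\quad\Longleftrightarrow\quad\frac{y'}{1+y}\in D_0,\ y\in D_1 .
\end{equation}
Let $B=D_0\cap(0,\delta/2)$. For $y\in D_1\cap(0,\delta)$ and $x\in B$, apply \eqref{eq:star} to the pair $(x(1+y),y)$. This gives
\begin{equation}\label{eq:two}
\frac{y}{1+x(1+y)}\in D_0\qquad\text{and}\qquad x(1+y)\in D_1 .
\end{equation}
Take also $x'\in B$, and put $\beta=\frac{1+x'(1+y)}{1+x(1+y)}$. If $\beta y<\delta$, then \eqref{eq:two} and \eqref{eq:star}, applied to the pair $(\beta y,x'(1+y))$, give $\beta y\in D_1$.

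Now $x'=\beta x+(\beta-1)/(1+y)$. As $\beta\to1$, this affine map tends to the identity uniformly in $y$. Hence, for all $\beta$ in a fixed neighbourhood of $1$, the $x\in B$ with $x'\in B$ have positive measure. So $D_1\cap(0,\delta)$ is almost everywhere invariant under small dilations within $(0,\delta)$. Having positive measure, it has full measure. Freezing $x$ in \eqref{eq:two} then shows that $D_0$ contains almost every point near $0$.

This proves (ii) for $l=1$ and every state. The step from $l$ to $l+1$ follows from (i), \eqref{eq:ratio}, and the case of one pick for $Q^{(l)}$.
\end{proof}

\subsection{Recovering $\GEM(\alpha,\theta)$}\label{sec:GEM}

\begin{thm}\label{thm:W}
Suppose that the size-biased stick-breaking variables $(W_k)$ in \eqref{eq:TW} form a Markov chain of finite order $r$, and that $(W_1,\ldots,W_{r+1})$ has a density. Then $(\tilde P_k)\sim\GEM(\alpha,\theta)$ for some $0\le\alpha<1$ and $\theta>-\alpha$. In particular the $W_k$ are independent.
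\end{thm}
\begin{proof}
Let $Q$ and $Q'$ be states at a level $k\ge2r$. We show that they are equal. Let $\varphi_l$ and $\varphi_l'$ be the densities of the ratio vector of $l$ picks under $Q$ and $Q'$. By Lemmas~\ref{lem:states} and \ref{lem:small}, $g_{k+r}$ equals both $Q^{(r)}$ and $Q'^{(r)}$ almost everywhere near the origin. Thus $Q^{(r)}=Q'^{(r)}$.

Put $R=\varphi_r/\varphi_r'$. After $r$ small picks the remainder has the same law under $Q$ and $Q'$. By \eqref{eq:ratio}, for small $y,y'\in(0,\infty)^r$,
\[
\frac{\varphi_{2r}(y,y')}{\varphi'_{2r}(y,y')}=R\Big(\frac{y}{1+s(y')}\Big).
\]
The left side is symmetric, since the nonsymmetric factor in \eqref{eq:sym} cancels. So $R(y/(1+s(y')))=R(y'/(1+s(y)))$. The map from $(y,y')$ to these two arguments is a diffeomorphism near the origin and preserves the positive orthant. Hence $R$ equals a constant $C$ on a small cube $(0,\delta)^r$.

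It follows that, on $\{v\in(0,\delta)^r\}$, the measures $Q$ and $CQ'$ give the same joint law to $v$ and the normalized remainder. This pair determines the whole collection $\zeta$. Therefore $\pi(\zeta)Q(d\zeta)=C\pi(\zeta)Q'(d\zeta)$, where $\pi(\zeta)$ is the probability that $r$ picks from $\zeta$ give $v\in(0,\delta)^r$. Since $\zeta$ has infinitely many atoms, $\pi(\zeta)>0$. Thus $Q=CQ'$, and so $Q=Q'$.

We have shown that $\zeta_k$ is independent of $(W_1,\ldots,W_k)$ for every $k\ge2r$. Fix $k=2r$. The size-biased order of $\zeta_k$ has independent stick-breaking variables. By \cite[Theorem 2]{Pit96}, as stated in the introduction, it is $\GEM(\alpha,\theta')$ for some $\alpha,\theta'$. The densities $m_l$ of Section~\ref{sec:dens} therefore satisfy, for $x,w\in\mathbb R^k$,
\[
m_{2k}(x,w)=C\,m_k(x)\,(1-s(x))^{1-\theta'}\,(1-s(x)-s(w))^{\theta'+k\alpha-1}\prod_{i=1}^kw_i^{-\alpha}.
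\]
Interchanging $x$ and $w$ shows that $m_k(x)(1-s(x))^{1-\theta'}\prod_ix_i^{\alpha}$ is constant. With $\theta=\theta'-k\alpha$, the density of $(W_1,\ldots,W_k)$ is then proportional to $\prod_iw_i^{\theta+i\alpha-1}(1-w_i)^{-\alpha}$. Integrability forces $\theta>-\alpha$, and the theorem follows.
\end{proof}

\subsection{Results for $\PD(\alpha,\theta)$ given the species sampling size}

Let $N_A(\lambda)$ be the number of individuals trapped up to time $\lambda>0$, which given $A$ is Poisson with mean $\lambda A$. Conditioning on $N_A(\lambda)=m$ only reweights $\gamma(dt)$ by $t^me^{-\lambda t}$. So both classes in Theorem~\ref{thm:main} are closed under this conditioning.

Let $0<\alpha<1$, let $\rho_\alpha(x)=\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$, and let $p_\alpha$ be the corresponding stable density. For $\PD(\alpha,\theta)$, the total $A$ has density proportional to $t^{-\theta}p_\alpha(t)$. Given $N_A(\lambda)=m$, the frequencies then have the law $\PP_\alpha^{[m-\theta]}(\lambda)$ of \cite{James}, whose mixing density is proportional to $t^{m-\theta}e^{-\lambda t}p_\alpha(t)$.

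\begin{cor}
Let $\lambda>0$ and $m\ge0$. Under $\PP_\alpha^{[m-\theta]}(\lambda)$ the products $(W_1\cdots W_k,\ k\ge1)$ form a Markov chain, but $(W_k)$ is not a Markov chain of any finite order.
\end{cor}
\begin{proof}
Normalize $f_z$ to be the density $z^{-1/\alpha}p_\alpha(yz^{-1/\alpha})$. The substitution $z=t^{-\alpha}$ identifies the law of $(\tilde P_k)$ as $\PKB(\rho_\alpha,\nu|1)$, with
\[
\nu(dz)=z^{(\theta-m)/\alpha-1}\exp(-\lambda z^{-1/\alpha})\,dz .
\]
The first assertion is Proposition~\ref{prop:easy}(i). A law $\GEM(\alpha',\theta')$ has $\rho(x)\propto x^{-1-\alpha'}$, and for $\alpha'=\alpha$ its measure $\nu$ is a pure power. By the uniqueness in Theorem~\ref{thm:one}, our law is not of this form. Theorem~\ref{thm:W} gives the second assertion.
\end{proof}

\begin{rem}
The case $m=\theta=0$ is the normalized generalized gamma process. In \cite{James} the $W_k$ are made conditionally independent by a latent Markov chain. The corollary shows that this chain cannot be replaced by any fixed number of preceding stick-breaking variables.
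\end{rem}

\end{document}
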